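\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Betti}{Betti}

\newtheorem{thm1}{Theorem}[section]
\newtheorem{lem1}[thm1]{Lemma}
\newtheorem{prop1}[thm1]{Proposition}
\theoremstyle{definition}
\newtheorem{ex1}[thm1]{Example}
\newtheorem{def1}[thm1]{Definition}

\subjclass{20M14, 13F65, 13P10}
\keywords{universally free numerical semigroup, toric ideal, initial ideal,
complete intersection, circuits, universal Gr\"obner basis}

\begin{document}

\title[Initial ideals of universally free numerical semigroups]
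{A short proof of the Gr\"obner characterization of universally free
numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Marco, Garc\'ia-S\'anchez, Ojeda and Tatakis proved that a numerical
semigroup is free for all arrangements of its minimal generators exactly when
every initial ideal of its toric ideal is a complete intersection. We give a
short, self-contained proof. Each monomial order singles out one arrangement of
the generators, and the initial ideal can be written down from that arrangement.
No gluings, Betti degrees or induction are needed.

We also give short proofs of their results on circuits and on embedding
dimension three, and we confirm two of their conjectures.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\{a_1,\ldots,a_n\}$, with $n\ge 2$, be the minimal generating set of a
numerical semigroup $\mS=\langle A\rangle\subseteq\N$; in particular,
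$\gcd(A)=1$. Fix a field $\mathbb K$ and grade
$\mathbb K[\x]=\mathbb K[x_1,\ldots,x_n]$ by $\deg(x_i)=a_i$. The \emph{toric
ideal} $I_A$ is the kernel of the homomorphism $\mathbb K[\x]\to\mathbb K[t]$
given by $x_i\mapsto t^{a_i}$. It is spanned by the binomials $\x^\bu-\x^\bv$
whose two monomials have equal degree. This ideal and its initial ideals
$\ini_\prec(I_A)$ have height $n-1$, so $\ini_\prec(I_A)$ is a complete
intersection precisely when the reduced Gr\"obner basis for $\prec$ has $n-1$
elements.

Garc\'ia-Marco and Tatakis \cite[Theorem 4.7]{GT} showed that this happens for
\emph{some} monomial order if and only if $\mS$ is free for some arrangement of
$A$ (see Definition~\ref{def:free}). Garc\'ia-Marco, Garc\'ia-S\'anchez, Ojeda
and Tatakis \cite[Theorem 3.17]{GGOT} then showed that it happens for
\emph{every} monomial order if and only if $\mS$ is universally free, that is,
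free for every arrangement. Our aim is a simpler proof of the latter theorem.

The only earlier proof we know is the one in \cite{GGOT}. Its direct implication
removes one generator at a time. To find a removable generator, it uses that free
semigroups are complete intersections and that critical binomials are minimal
generators \cite{KO}, which forces two critical degrees to coincide. It then
computes the critical exponents, splits off a binomial by the gluing theorem
\cite{D}, and iterates. The resulting generators form a Gr\"obner basis by
Buchberger's criterion. The converse is quoted from \cite[Proposition 4.5]{GT}.

We replace the recursion by one observation. For $m=\lcm(A)$, the monomials
$x_i^{m/a_i}$ all have degree $m$, and any monomial order sorts them. For the
arrangement so obtained, the relations expressing freeness automatically have
their pure powers as leading terms. A congruence shows that these powers generate
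the initial ideal. The converse is proved directly in a few lines.

Some of the ingredients are old. The congruence is the one behind the classical
unique representation of the elements of a free semigroup \cite{BC}. The sorting
is the analogue, for monomial orders, of ranking knapsack items by value per unit
weight \cite{GG}. In the converse we use that the last variable divides no
minimal generator of an initial ideal, a condition familiar from Cohen--Macaulay
criteria \cite{HS}. The link between one arrangement and its lexicographic order
is \cite[Proposition 4.5]{GT}; we reprove it and claim no novelty for that case.

The paper is organized as follows. Section~\ref{sec:bases} fixes the notation for
toric bases. In Section~\ref{sec:free} we prove the main result,
Theorem~\ref{th:main}, whose proof depends only on Lemma~\ref{lm:standard}. The
rest of the paper is not needed for it. In Subsection~\ref{sub:circuits} we show
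that the reduced Gr\"obner bases in question consist of circuits.
Section~\ref{sec:three} reproves the classification in embedding dimension three
\cite[Theorem 4.2]{GGOT}, and Section~\ref{sec:conclusion} settles
\cite[Conjectures 3.15 and 3.18]{GGOT}. Results of \cite{GGOT} are numbered as in
its arXiv version.

\section{Toric bases}\label{sec:bases}

Given a monomial order $\prec$, a monomial is \emph{standard} if it lies outside
$\ini_\prec(I_A)$. The reduced Gr\"obner basis has one element for each minimal
monomial generator of $\ini_\prec(I_A)$. The following fact is well known.

\begin{lem1}\label{lm:standard}
A monomial is standard if and only if it is the smallest monomial of its degree.
\end{lem1}

\begin{proof}
If $\x^\bv\prec\x^\bu$ have equal degree, then $\x^\bu$ is the leading monomial
of $\x^\bu-\x^\bv\in I_A$. Conversely, the coefficients of an element of $I_A$
add up to zero in each degree, so its leading monomial is accompanied by a
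smaller monomial of the same degree.
\end{proof}

The remainder of this section is used only after Theorem~\ref{th:main}. Binomials
are nonzero and are taken up to sign. For $i\ne j$, put $m_{ij}=\lcm(a_i,a_j)$.
We consider five sets of binomials of $I_A$.
\begin{itemize}
\item The set $\mathcal C_A$ of \emph{circuits}
$C_{ij}=x_i^{m_{ij}/a_i}-x_j^{m_{ij}/a_j}$.
\item The union $\mathcal U_A$ of the reduced Gr\"obner bases. It contains
$\mathcal C_A$ \cite[Proposition 4.11]{ST}.
\item The union $\mathcal M_A$ of the minimal binomial generating sets. By
Nakayama's lemma, it consists of the binomials in $I_A\setminus\fm I_A$, where
$\fm=\langle x_1,\ldots,x_n\rangle$ (see \cite[Proposition 2.1]{GT}). The degrees
of its elements form the set $\Betti(A)$.
\item The \emph{Graver basis} $\Gr_A$. It consists of the $\x^\bu-\x^\bv$ for
which no other binomial $\x^{\bu'}-\x^{\bv'}\in I_A$ satisfies $\bu'\le\bu$ and
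$\bv'\le\bv$ coordinatewise.
\item The set $\Cr_A$ of \emph{critical binomials} $x_i^{c_i}-\x^\bv$ with
$v_i=0$. Here $c_i$ is the least positive integer with
$c_ia_i\in\langle A\setminus\{a_i\}\rangle$.
\end{itemize}
The next inclusions are also known (see \cite[Proposition 2.2]{GGOT} for their
sources).

\begin{lem1}\label{lm:inclusions}
We have $\Cr_A\subseteq\mathcal M_A\subseteq\Gr_A$.
\end{lem1}

\begin{proof}
The ideal $\fm I_A$ is spanned by the binomials of $I_A$ whose monomials share a
variable. By the minimality of $c_i$, no other monomial of degree $c_ia_i$ shares
a variable with $x_i^{c_i}$. Hence $x_i^{c_i}$ occurs in no element of $\fm I_A$,
which gives the first inclusion. If a binomial $\x^\bu-\x^\bv\in I_A$ is not in
$\Gr_A$, take $\bu',\bv'$ as above. Then $\bu'\ne\bu$, $\bv'\neq\mathbf 0$ and
\[
\x^\bu-\x^\bv=\x^{\bu-\bu'}(\x^{\bu'}-\x^{\bv'})
+\x^{\bv'}(\x^{\bu-\bu'}-\x^{\bv-\bv'})\in\fm I_A.\qedhere
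\]
\end{proof}

\section{Free and universally free numerical semigroups}\label{sec:free}

\subsection{Freeness and initial ideals}

Given an arrangement $(a_1,\ldots,a_n)$ of $A$ and an index $i<n$, define $g_i$
and $r_i$ by
\[
g_i=\gcd(a_{i+1},\ldots,a_n),\qquad r_ia_i=\lcm(a_i,g_i).
\]
Thus, for an integer $k$, we have that $g_i$ divides $ka_i$ if and only if $r_i$
divides $k$.

\begin{def1}\label{def:free}
The semigroup $\mS$ is \emph{free for the arrangement} $(a_1,\ldots,a_n)$ if
$r_ia_i\in\langle a_{i+1},\ldots,a_n\rangle$ for all $i<n$. It is
\emph{universally free} if this holds for all arrangements of $A$.
\end{def1}

\begin{thm1}[{\cite[Theorem 3.17]{GGOT}}]\label{th:main}
The semigroup $\mS$ is universally free if and only if all reduced Gr\"obner
bases of $I_A$ have $n-1$ elements.
\end{thm1}

\begin{proof}
\emph{Necessity.} Let $\prec$ be a monomial order. Put $m=\lcm(A)$ and
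$y_i=x_i^{m/a_i}$, and number the generators so that $y_1\succ\cdots\succ y_n$.
It suffices to prove that, for this arrangement,
\begin{equation}\label{eq:initial}
\ini_\prec(I_A)=J:=\langle x_1^{r_1},\ldots,x_{n-1}^{r_{n-1}}\rangle.
\end{equation}

For $i<n$, freeness provides a monomial $\x^\bv$ in $x_{i+1},\ldots,x_n$ of
degree $r_ia_i$. Then
\[
(\x^\bv)^m=\prod_{j>i}y_j^{v_ja_j}\ \prec\ y_i^{\sum_{j>i}v_ja_j}
=y_i^{r_ia_i}=(x_i^{r_i})^m .
\]
Hence $\x^\bv\prec x_i^{r_i}$, and so $J\subseteq\ini_\prec(I_A)$.

Now let $\x^\bu\notin J$, and let $\x^\bw$ be the standard monomial of the same
degree, which also lies outside $J$. Suppose that $\bu\ne\bw$, and let $i$ be the
first index where they differ. Since the degrees agree, $i<n$ and $g_i$ divides
$(u_i-w_i)a_i$. Thus $r_i$ divides $u_i-w_i$, which is impossible because
$0\le u_i,w_i<r_i$. So $\x^\bu$ is standard, and \eqref{eq:initial} follows.

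\emph{Sufficiency.} Take any arrangement $(a_1,\ldots,a_n)$, and the
lexicographic order with $x_1\succ\cdots\succ x_n$. As
$x_i^{a_n}-x_n^{a_i}\in I_A$, each of $x_1,\ldots,x_{n-1}$ has a power among the
minimal generators of $\ini_\prec(I_A)$. By hypothesis there are no other minimal
generators. Therefore, multiplying a standard monomial by $x_n$ gives a standard
monomial.

Fix $i<n$, and let $\x^\bw$ be the standard monomial of degree $r_ia_i$. By
B\'ezout's identity, $\langle a_{i+1},\ldots,a_n\rangle$ contains all large
multiples of $g_i$, so it contains $r_ia_i+Na_n$ for large $N$. Hence some
monomial of this degree involves none of $x_1,\ldots,x_i$. The same is then true
of the lexicographically smallest one, which is $\x^\bw x_n^N$ by
Lemma~\ref{lm:standard}. Consequently
$r_ia_i=\deg(\x^\bw)\in\langle a_{i+1},\ldots,a_n\rangle$.
\end{proof}

The arrangement chosen in the proof need not agree with the order of the
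variables.

\begin{ex1}
Let $(a_1,a_2,a_3)=(10,15,18)$, so that $(y_1,y_2,y_3)=(x_1^9,x_2^6,x_3^5)$. Take
any monomial order that first compares the sums of the exponents. Whatever it
does with the variables, it gives $y_1\succ y_2\succ y_3$. The semigroup is free
for this arrangement, with $r_1=3$ and $r_2=6$, because $3a_1=2a_2$ and
$6a_2=5a_3$. Hence the initial ideal is $\langle x_1^3,x_2^6\rangle$.
\end{ex1}

\subsection{Circuits}\label{sub:circuits}

To find the trailing terms of the Gr\"obner bases, we first show that universal
freeness is a condition on triples of generators.

\begin{prop1}\label{pr:triples}
The semigroup $\mS$ is universally free if and only if, for any three distinct
indices $i,j,k$, two of the numbers $m_{ij},m_{ik},m_{jk}$ are equal. In that
case any two of these three numbers are comparable under divisibility, and every
arrangement satisfies
\begin{equation}\label{eq:min}
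r_ia_i=\min_{j>i}m_{ij}\qquad\text{for all } i<n.
\end{equation}
\end{prop1}

\begin{proof}
Assume the condition on triples. If two of $m_{ij},m_{ik},m_{jk}$ are equal, then
their common value is a multiple of $a_i$, $a_j$ and $a_k$, and hence of the
third number. This proves comparability. Since $\lcm$ distributes over $\gcd$, we
get $r_ia_i=\gcd_{j>i}m_{ij}=\min_{j>i}m_{ij}$. This is a multiple of some $a_j$
with $j>i$, so $\mS$ is free for every arrangement.

Conversely, let $\mS$ be universally free and take three generators, say
$a_1,a_2,a_3$. Put $L_1=\lcm(a_1,\gcd(a_2,a_3))$, define $L_2$ and $L_3$
symmetrically, and assume that $L_1$ is the least of the three. An arrangement
ending in $a_1,a_2,a_3$ gives $L_1=pa_2+qa_3$ with $p,q\in\N$, and we may assume
$p>0$. The number $pa_2=L_1-qa_3$ is divisible by $a_2$ and by $\gcd(a_1,a_3)$,
hence by $L_2$. So $L_1\ge pa_2\ge L_2\ge L_1$, and $L_1=L_2$. It follows that
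$a_2\mid L_1\mid m_{13}$ and $a_1\mid L_2\mid m_{23}$. Thus
$m_{13}=\lcm(a_1,a_2,a_3)=m_{23}$.
\end{proof}

The next result sharpens \cite[Proposition 3.9(c)]{GGOT}, by which $I_A$ is
generated by $n-1$ circuits when $\mS$ is universally free.

\begin{prop1}\label{pr:circuits}
If $\mS$ is universally free, then every reduced Gr\"obner basis of $I_A$
consists of $n-1$ circuits. In particular, $\mathcal U_A=\mathcal C_A$.
\end{prop1}

\begin{proof}
Fix a monomial order and the arrangement for which \eqref{eq:initial} holds.
Given $i<n$, use \eqref{eq:min} to choose the largest $j>i$ with $m_{ij}=r_ia_i$.
Then $C_{ij}=x_i^{r_i}-x_j^{m_{ij}/a_j}$, and it suffices to show that the second
monomial is standard. If it is not, then $j<n$ and $m_{ij}\ge r_ja_j=m_{jk}$ for
some $k>j$. By comparability, $a_k\mid m_{jk}\mid m_{ij}$, and so
$m_{ik}\le m_{ij}$. Now \eqref{eq:min} gives $m_{ik}=r_ia_i$, against the choice
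of $j$.
\end{proof}

\section{Embedding dimension three}\label{sec:three}

The semigroup $\mS$ is \emph{Betti divisible} if $\Betti(A)$ is a chain under
divisibility. Such semigroups were classified in \cite[Theorem 7.10]{GH}, and
that classification is used in \cite{GGOT} to prove the following theorem. The
argument below does without it.

\begin{thm1}[{\cite[Theorem 4.2]{GGOT}}]\label{th:three}
For $n=3$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\mS$ is universally free.
\item[(b)] $\mS$ is Betti divisible.
\item[(c)] Up to renumbering, $(a_1,a_2,a_3)=(d_2d_3,\,d_1d_3,\,fd_1d_2)$ for
some positive integers $d_1,d_2,d_3,f$.
\end{itemize}
If they hold, then the $d_i$ are pairwise coprime, $\gcd(f,d_3)=1$, and
$\Betti(A)=\{D,fD\}$ with $D=d_1d_2d_3$. Moreover, writing $X_i=x_i^{d_i}$,
\begin{align*}
\Cr_A=\mathcal M_A=\Gr_A&=\{X_1-X_2\}\cup\{X_3-X_1^pX_2^{f-p}\mid 0\le p\le f\},\\
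\mathcal U_A=\mathcal C_A&=\{X_1-X_2,\ X_3-X_1^f,\ X_3-X_2^f\}.
\end{align*}
\end{thm1}

\begin{proof}
(b) $\Rightarrow$ (a). By Lemma~\ref{lm:inclusions}, each $c_ia_i$ lies in
$\Betti(A)$, so we may assume that $c_1a_1$ and $c_2a_2$ divide $c_3a_3$. For
$i=1,2$, this gives $m_{i3}\mid c_3a_3$, while $c_3a_3\le m_{i3}$ by the
definition of $c_3$. Hence $m_{13}=m_{23}$, and Proposition~\ref{pr:triples}
applies.

(a) $\Rightarrow$ (c). By Proposition~\ref{pr:triples}, we may assume that
$m_{13}=m_{23}$. The numbers $d_i=\gcd(A\setminus\{a_i\})$ are pairwise coprime,
so $(a_1,a_2,a_3)=(f_1d_2d_3,\,f_2d_1d_3,\,fd_1d_2)$ for positive integers
$f_1,f_2,f$. Here $\gcd(f_1,f_2)=1$, because $\gcd(a_1,a_2)=d_3$. Since
$m_{13}=a_1a_3/d_2=f_1d_3a_3$ and likewise $m_{23}=f_2d_3a_3$, we get
$f_1=f_2=1$.

(c) $\Rightarrow$ (b). Each $d_i$ divides the two generators other than $a_i$, so
it is coprime to $a_i$. This proves the coprimality assertions. It also shows
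that $d_i\mid u_i-v_i$ whenever $\x^\bu-\x^\bv\in I_A$. As $X_1,X_2,X_3$ have
degrees $D,D,fD$, we obtain $c_i=d_i$. So the set $\mathcal L$ on the right of
the first displayed line is contained in $\Cr_A$.

The two monomials of an element of $\Gr_A$ are coprime, so they are monomials in
$X_1,X_2,X_3$. If $X_3$ does not occur, the element is $X_1^k-X_2^k$, and $k=1$.
Otherwise one monomial is divisible by $X_3$, and the other is $X_1^pX_2^q$ with
$p+q\ge f$. The latter has a divisor $X_1^{p'}X_2^{f-p'}$, so the element is
$X_3-X_1^{p'}X_2^{f-p'}$. Together with Lemma~\ref{lm:inclusions}, this gives
\[
\Gr_A\subseteq\mathcal L\subseteq\Cr_A\subseteq\mathcal M_A\subseteq\Gr_A .
\]
Hence these sets coincide and $\Betti(A)=\{D,fD\}$, which proves (b).

Finally, the second displayed line of the statement follows from
Proposition~\ref{pr:circuits}, since $m_{12}=D$ and $m_{13}=m_{23}=fD$.
\end{proof}

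For instance, if $5\nmid f$, then $A=\{10,15,6f\}$ has $|\mathcal U_A|=3$ and
$|\Gr_A|=f+2$. This recovers \cite[Corollary 4.4]{GGOT}: the size of $\Gr_A$ is
not bounded in terms of the size of $\mathcal U_A$.

\section{Conclusion: arbitrary embedding dimension}\label{sec:conclusion}

Write $\mu$ for the least number of generators of an ideal. In the theorem below,
(a) $\Leftrightarrow$ (d) is \cite[Conjecture 3.15]{GGOT},
(a) $\Leftrightarrow$ (c) is \cite[Conjecture 3.18]{GGOT}, and
(a) $\Leftrightarrow$ (b) is part of \cite[Conjecture 5.4]{GGOT}. The
implications (b) $\Rightarrow$ (a), (a) $\Rightarrow$ (c) and
(a) $\Rightarrow$ (d) are already in \cite{GGOT}.

\begin{thm1}\label{th:conjectures}
For any $n$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\mS$ is universally free.
\item[(b)] $\mathcal U_A=\mathcal C_A$.
\item[(c)] $\mu(I_A)=\mu(\ini_\prec(I_A))$ for all monomial orders $\prec$.
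\item[(d)] $\mathcal C_A\subseteq\mathcal M_A$.
\end{itemize}
\end{thm1}

\begin{proof}
(a) $\Rightarrow$ (b). This is Proposition~\ref{pr:circuits}.

(b) $\Rightarrow$ (c). Each initial ideal is generated by powers of variables and
has height $n-1$. Hence $n-1\le\mu(I_A)\le\mu(\ini_\prec(I_A))=n-1$.

(c) $\Rightarrow$ (d). Every reduced Gr\"obner basis is a minimal generating set,
so $\mathcal C_A\subseteq\mathcal U_A\subseteq\mathcal M_A$.

(d) $\Rightarrow$ (a). If (a) fails, Proposition~\ref{pr:triples} gives distinct
indices with $m_{ij}>m_{ik}$ and $m_{ij}>m_{jk}$. For the positive integers
$p=(m_{ij}-m_{ik})/a_i$ and $q=(m_{ij}-m_{jk})/a_j$, we have
\[
C_{ij}=x_i^pC_{ik}-x_j^qC_{jk}
+\big(x_i^px_k^{m_{ik}/a_k}-x_j^qx_k^{m_{jk}/a_k}\big).
\]
The last summand is $x_k$ times a binomial of $I_A$. Thus $C_{ij}\in\fm I_A$, and
(d) fails.
\end{proof}

The remaining part of \cite[Conjecture 5.4]{GGOT} asks whether these conditions
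imply $\mathcal M_A=\Gr_A$. It is not treated here beyond the case $n=3$ of
Theorem~\ref{th:three}.

\end{document}
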